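\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmno}{Theorem}
\newtheorem*{corno}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\db}{\bar\partial}
\newcommand{\oH}{\operatorname{H}}
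\newcommand{\Or}{\operatorname{O}}
\newcommand{\SOt}{\widetilde{\operatorname{SO}}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Prescribed monodromy for OG10 type]{Families of manifolds of OG10 type with prescribed monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Onorati proved that every orientation preserving isometry of the second cohomology of a manifold of OG10 type is a monodromy operator. We prove that, on any Riemann surface, every local system with monodromy in this group comes from a smooth proper holomorphic family of manifolds of OG10 type. Finitely many fibres can be prescribed as well. It follows that a Riemann surface carries a single family with the full monodromy group if and only if its fundamental group is not abelian. The realisation theorem fails over simple abelian surfaces and over $(\CC^*)^3$.
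\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
The second cohomology of an irreducible holomorphic symplectic manifold $X$ is a lattice of signature $(3,b_2(X)-3)$. A family of such manifolds over a base $B$, with $X$ as one of its fibres, gives a representation of $\pi_1(B)$ on this lattice. The images of all these representations generate the monodromy group $\Mon^2(X)$, which is the group that appears in the global Torelli theorem (\cite{Ver13}, \cite{Mar11}). It is contained in the group $\Or^+(\oH^2(X,\ZZ))$ of orientation preserving isometries.

This group has been computed for all the known deformation types: by Markman for $K3^{[n]}$ type (see \cite[Section~9]{Mar11}), by Markman and Mongardi for generalised Kummer type (\cite{Mar23}, \cite{Mon16}), and by Mongardi and Rapagnetta for OG6 type (\cite{MR21}). For OG10 type, Onorati proved Markman's conjecture that
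\begin{equation}\label{eqn:Onorati}
\Mon^2(X)=\Or^+(\oH^2(X,\ZZ))
\end{equation}
(\cite[Theorem~5.4]{Ono22}). Onorati, Perego and Rapagnetta later treated singular moduli spaces of sheaves on $K3$ surfaces (\cite{OPR}).

The equality (\ref{eqn:Onorati}) realises one isometry at a time, and it gives no control on the base, which is obtained by joining parameter spaces of $K3$ surfaces, of cubic fourfolds and of local deformations. Here we fix the base and ask which \emph{representations} occur. For bases of dimension one, orientation turns out to be the only constraint. Let $\Lambda$ be the lattice of OG10 type.

\begin{thmno}[Theorem~\ref{thm:main}, Corollary~\ref{cor:OG10}]
Let $C$ be a connected Riemann surface, compact or not. A homomorphism $\rho\colon\pi_1(C)\to\Or(\Lambda)$ is the monodromy representation of a smooth proper holomorphic family of manifolds of OG10 type over $C$ if and only if its image lies in $\Or^+(\Lambda)$. The fibres over finitely many points, together with orientation preserving markings, can be prescribed arbitrarily.
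\end{thmno}

The complex structure of $C$ is given in advance, and neither singular fibres nor a base change are allowed. We also show that $\Or^+(\Lambda)$ is generated by two elements. This determines the curves over which one family accounts for all of (\ref{eqn:Onorati}).

\begin{corno}[Corollary~\ref{cor:full}]
There is a family of manifolds of OG10 type over $C$ with monodromy group $\Or^+(\Lambda)$ if and only if $\pi_1(C)$ is not abelian. In particular there is one over $\PP^1\setminus\{0,1,\infty\}$ and over every compact curve of genus at least $2$.
\end{corno}

The total space of such a family cannot be K\"ahler, because a K\"ahler class on it would give an invariant vector. The theorem also holds for the other deformation types, known or not, with $\Mon^2(X)$ in place of $\Or^+(\Lambda)$. For compact $C$ we then assume that $\Aut(X)$ acts faithfully on $\oH^2(X,\ZZ)$. We use (\ref{eqn:Onorati}) and do not reprove it.

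The classical non-projective families over a compact curve are the twistor families. Chains of them connect any two points of a component of the moduli space of marked pairs (see \cite{Ver13}, \cite{Huy12}), and their deformations were studied for $K3$ surfaces by Greb and Schwald (\cite{GS}). We know of no earlier result in which an arbitrary curve and an arbitrary representation are both prescribed.

The proof goes as follows. Over a real surface one can choose a smoothly varying generic twistor conic in the flat bundle of period domains. Any holomorphic section close enough to these conics is the period map of a family (Section~\ref{section:families}). In Section~\ref{section:conics} we construct such a section. We take sections of the bundle of conics that oscillate rapidly. They are holomorphic for Cauchy--Riemann operators that converge \emph{weakly} to the flat one, and weak convergence suffices to correct them by a uniformly small gauge transformation. That rational curves in the target make holomorphic maps from a fixed Riemann surface flexible is an idea of Donaldson and Gournay (\cite{Don93}, \cite{Gou12}). The use of oscillation is borrowed from convex integration (\cite{Gro86}). The two generators are given in Section~\ref{section:generators}; as in \cite{Ono22}, the argument ends with Eichler transvections.

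Finally, one would like to remove the restriction on the dimension of the base. This is not possible.

\begin{thmno}[Theorem~\ref{thm:higher}]
Let $B$ be a simple abelian surface or $(\CC^*)^3$. Some homomorphism $\pi_1(B)\to\Or^+(\Lambda)$ is not the monodromy representation of any family of manifolds of OG10 type over $B$.
\end{thmno}

We have not been able to decide the case of Stein surfaces.

\subsection*{Notations}
Bilinear forms are written $(\cdot,\cdot)$ and are extended $\CC$-bilinearly. A \emph{root} is a lattice vector $v$ with $v^2=-2$, and its reflection is $R_v(x)=x+(x,v)v$. The subgroup of $\Or^+(\Lambda)$ of isometries of determinant $1$ that act trivially on $\Lambda^*/\Lambda$ is denoted by $\SOt^+(\Lambda)$.

If $V$ is a complex vector space or vector bundle with a symmetric bilinear form, $Q(V)\subset\PP(V)$ is the set of isotropic lines. Riemann surfaces are connected.

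%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{section:preliminaries}

\subsection{Marked manifolds}
A \emph{family} is a proper holomorphic submersion whose fibres are irreducible holomorphic symplectic manifolds; in particular the fibres are K\"ahler.

Fix such a manifold $X$ and put $\Lambda=\oH^2(X,\ZZ)$. Let $\fM$ be the component of the moduli space of marked pairs that contains $(X,\id)$. Its points are the pairs $(Y,\eta)$ in which $\eta\colon\oH^2(Y,\ZZ)\to\Lambda$ is a parallel transport operator. The period of $(Y,\eta)$ is the point $\eta(\oH^{2,0}(Y))$ of
$$D=\{\CC\sigma\in Q(\Lambda_\CC)\mid(\sigma,\bar\sigma)>0\}.$$
The space $\Gr^+$ of positive definite three-spaces in $\Lambda_\RR$ is contractible. We orient all these three-spaces coherently, in such a way that $(\kappa,\Re\sigma,\Im\sigma)$ is a positive basis when $\kappa$ is a K\"ahler class and $\sigma$ a symplectic form on $X$. The same then holds for every pair in $\fM$ (\cite[Section~4]{Mar11}).

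We use the following results.
\begin{itemize}
\item[(T1)] The Kuranishi family of $Y$ is universal, and the period map identifies its base with an open subset of $D$ (\cite{Bea83}). In a family, the K\"ahler classes form an open subset of the bundle of real $(1,1)$-classes.
\item[(T2)] The period map $\fM\to D$ is surjective. If $\Pic(Y)=0$, the K\"ahler cone of $Y$ is its positive cone (\cite[Theorem~8.1]{Huy99}, \cite[Section~5]{Huy12}).
\item[(T3)] A parallel transport operator that preserves the Hodge structures and sends some K\"ahler class to a K\"ahler class is induced by an isomorphism (\cite{Ver13}, \cite[Theorem~1.3]{Mar11}).
\item[(T4)] The finite groups $\Aut_0(Y)$ of automorphisms acting trivially on $\oH^2(Y,\ZZ)$ form a local system in every family (\cite[Theorem~2.1]{HT13}).
\end{itemize}
If $X$ is of OG10 type, then $\Aut_0(X)$ is trivial (\cite[Theorem~2.1]{MW17}), and by \cite{Rap08}
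$$\Lambda\cong U^3\oplus E_8(-1)^2\oplus A_2(-1),$$
where $U$ is the hyperbolic plane.

\subsection{K\"ahler pairs}
Let $\Omega$ be the manifold of pairs $(\ell,\kappa)$, with $\ell=\CC\sigma\in D$ and $\kappa\in\Lambda_\RR$, such that $\kappa^2=1$, $(\kappa,\sigma)=0$ and the basis $(\kappa,\Re\sigma,\Im\sigma)$ is positive. We say that the pair \emph{spans} the three-space with this basis.

\begin{defn}
A point $(\ell,\kappa)\in\Omega$ is a \emph{K\"ahler pair} if there is $(Y,\eta)\in\fM$ with period $\ell$ such that $\eta^{-1}(\kappa)$ is a K\"ahler class. The set of K\"ahler pairs is denoted by $\cK$. A three-space $W\in\Gr^+$ is \emph{generic} if $W^\perp\cap\Lambda=0$.
\end{defn}

The next lemma is standard.

\begin{lemma}\label{lemma:pairs}
\begin{enumerate}
\item The set $\cK$ is open in $\Omega$ and stable under $\Mon^2(X)$.
\item A K\"ahler pair determines $(Y,\eta)$ up to isomorphism.
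\item Every point of $\Omega$ that spans a generic three-space is a K\"ahler pair.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) follows from (T1) and the definition of $\fM$, and item (2) from (T3).

Let $W$ be generic. A non-zero vector of $\Lambda$ is orthogonal to at most two points of the conic $Q(W_\CC)\subset D$. Hence some pair $(\ell,\kappa)$ spanning $W$ satisfies $\ell^\perp\cap\Lambda=0$. By (T2), $\ell$ is the period of some $(Y,\eta)\in\fM$. The class $\eta^{-1}(\kappa)$ lies in the positive cone by our choice of orientation, so it is K\"ahler. The fibres of its twistor family, with their natural K\"ahler classes, realise all the pairs that span $W$.
\end{proof}

Let $\ell\in D$ and $W\in\Gr^+$ be arbitrary. The real vectors orthogonal to $\ell$ form a subspace of codimension $2$ with only one positive direction, so $W\cap\ell^\perp$ is a line. We write $\kappa(\ell,W)$ for the unique vector on this line such that $(\ell,\kappa(\ell,W))\in\Omega$. It depends continuously and $\Or^+(\Lambda)$-equivariantly on $(\ell,W)$. If $\ell\in Q(W_\CC)$, then this pair spans $W$.

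%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Holomorphic sections near a bundle of conics}\label{section:conics}
In this section $C$ is a Riemann surface and $V$ is a flat complex vector bundle on $C$ with a flat non-degenerate symmetric bilinear form. We denote by $\db$ its holomorphic structure. Norms and fibrewise distances are taken with respect to auxiliary Hermitian metrics on $C$ and $V$.

By a \emph{three-plane field} we mean a continuous complex subbundle $E\subset V$ of rank $3$ on which the form is non-degenerate. Then $Q(E)\subset Q(V)$ is a continuous bundle of smooth conics. The goal of the section is the following result.

\begin{thm}\label{thm:sections}
Let $E$ be a three-plane field and $\cN\subset Q(V)$ an open neighbourhood of $Q(E)$. Let $F\subset C$ be finite, and let $s$ be a holomorphic section of $Q(V)$ near $F$ with values in $Q(E)$. Then there is a holomorphic section $C\to\cN$ that agrees with $s$ on $F$.
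\end{thm}

Put $\fg=\mathfrak{so}(V)$. For $\ell\in Q(V_x)$, let $\fp_\ell\subset\fg_x$ be the stabiliser of $\ell$, and let $\Pi_\ell$ be the Hermitian projection of $\fg_x$ onto $\fp_\ell$. It depends continuously on $\ell$.

\begin{lemma}\label{lemma:opposite}
If $\ell$ and $\ell'$ are distinct points of a conic $Q(E_x)$, then $\Pi_\ell+\Pi_{\ell'}$ is positive definite.
\end{lemma}
\begin{proof}
The space $E_x$ contains no isotropic plane, so $\ell$ and $\ell'$ are not orthogonal. Give the summands of $V_x=\ell\oplus(\ell+\ell')^\perp\oplus\ell'$ the weights $1,0,-1$. This grades $\fg_x$. The part of non-negative weight preserves $\ell$, and the part of non-positive weight preserves $\ell'$. Thus $\fp_\ell+\fp_{\ell'}=\fg_x$, and no non-zero vector is killed by both projections.
\end{proof}

\subsection{Oscillating sections}\label{subsection:oscillating}
In this subsection $C$ is compact and $E$ is smooth. Let $K\subsetneq C$ be a compact set, possibly empty, containing the finite set $F$. Let $s$ be a holomorphic section of $Q(V)$ near $K$ with values in $Q(E)$.

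With respect to the decomposition $V=E\oplus E^\perp$ given by the bilinear form, write
$$\db=\db_0+\beta,$$
where $\db_0$ is diagonal and $\beta$ is off-diagonal. The operator $\db_0$ is again compatible with the bilinear form, so $\beta$ is a smooth $(0,1)$-form with values in $\fg$. Since $C$ is a curve, $\db_0$ is integrable, and it turns $Q(E)$ into a ruled surface $S\to C$.

Near $K$, the operator $\db$ preserves the line bundle $s\subset E$. Therefore $s$ is a holomorphic section of $S$ and $\beta$ kills $s$. In particular
\begin{equation}\label{eqn:beta on K}
\Pi_s\beta=\beta\quad\text{on }K.
\end{equation}

\begin{lemma}\label{lemma:oscillation}
There are holomorphic sections $t_k\colon C\to S$ and a constant $c>0$ such that:
\begin{enumerate}
\item $t_k=s$ on $F$, and $t_k\to s$ uniformly on $K$;
\item $\Pi_{t_k}$ converges weak-$*$ in $L^\infty$ to a Hermitian endomorphism $P$ of $\fg$, with $P\geq c\cdot\id$ almost everywhere on $C\setminus K$.
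\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z\subsetneq C$ be a compact set containing $F$. Runge's theorem says that a function holomorphic near $Z$ is a uniform limit on $Z$ of meromorphic functions on $C$ with no poles on $Z$ (see \cite{FFW20}). After a small correction, these can be assumed to take the given values on $F$.

We claim that a holomorphic section of $S$ near $Z$ can be approximated in the same way by global holomorphic sections. Write $S=\PP(\cS)$ for a rank $2$ bundle $\cS$, and pick $p\notin Z$. Line bundles on open Riemann surfaces are trivial, so the given section lifts to a nowhere vanishing section $v$ of $\cS$ near $Z$. Open Riemann surfaces are Stein, so we can write $v=\sum h_iv_i$, where the $h_i$ are holomorphic near $Z$ and the $v_i$ are algebraic sections generating $\cS$ on $C\setminus\{p\}$. Approximating the $h_i$ gives a non-zero meromorphic section of $\cS$. The line subbundle that it spans proves the claim.

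Using a fine triangulation, write $C\setminus K$, up to a null set, as a finite disjoint union of open sets $A_j$. We can assume that $A_j$ is relatively compact in a coordinate disc over which $S$ has two disjoint holomorphic sections $\ell_j$ and $\ell_j'$. Consider the square grid of side $1/k$ in this disc. In the interior of each closed grid square contained in $A_j$, choose two disjoint closed squares of side $1/(3k)$. Let $Z_{j,k}$ be the union of the first ones and $Z'_{j,k}$ the union of the second ones. As $k\to\infty$, the indicator functions of both sets converge weak-$*$ to $1/9$ on $A_j$.

By the claim, there is a holomorphic section $t_k$ of $S$ that equals $s$ on $F$ and is within $1/k$ of $s$ on $K$, of $\ell_j$ on $Z_{j,k}$, and of $\ell'_j$ on $Z'_{j,k}$. The projections $\Pi_{t_k}$ are bounded, so a subsequence has a weak-$*$ limit $P$. They are also positive semidefinite everywhere. Hence
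$$P\geq\tfrac19\bigl(\Pi_{\ell_j}+\Pi_{\ell'_j}\bigr)\quad\text{almost everywhere on }A_j,$$
and we conclude by Lemma~\ref{lemma:opposite} and the compactness of $\overline{A}_j$.
\end{proof}

\subsection{The compact case}

\begin{prop}\label{prop:compact}
Let $C$ be compact, let $E$ be a three-plane field, and let $F\subset K\subsetneq C$ with $F$ finite and $K$ compact. Let $s$ be a holomorphic section of $Q(V)$ near $K$ with values in $Q(E)$. Then there are a three-plane field $E'$ and a holomorphic section $s'\colon C\to Q(V)$ with values in $Q(E')$, such that $s'=s$ on $F$. Moreover, $E'$ can be taken arbitrarily close to $E$ on $C$, and $s'$ arbitrarily close to $s$ on $K$.
\end{prop}
\begin{proof}
We may assume that $E$ is smooth: approximate the subbundle $E/s\subset V/s$ by a smooth one near $K$, and then smooth $E$ elsewhere. We use the notation of Section~\ref{subsection:oscillating}.

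\emph{The linear problem.} Let $\cW$ be the space of sections of $\fg$ of Sobolev class $W^{1,4}$ that vanish on $F$. It embeds compactly in $C^0$. Let $L^4$ stand for the space of $\fg$-valued $(0,1)$-forms of that class. The operator $\db\colon\cW\to L^4$ is Fredholm. A functional that annihilates its image is given by a $\fg^*$-valued $(1,0)$-form that is holomorphic on $C\setminus F$. If this form vanishes on $C\setminus K$, it is zero. Hence the image has a finite-dimensional complement $H$ consisting of smooth forms supported in $C\setminus K$. We obtain bounded operators $G\colon L^4\to\cW$ and $\pi\colon L^4\to H$ with
$$\alpha=\db G\alpha+\pi\alpha,\qquad G|_H=0,\qquad\pi|_H=\id.$$

\emph{The perturbed operators.} For $h\in H$, define a bounded measurable form $b(h)$ by $b(h)=\beta$ on $K$ and $b(h)=P^{-1}(\beta+h)$ on $C\setminus K$. Put
$$a_k(h)=\Pi_{t_k}b(h)-\beta.$$
The maps $a_k\colon H\to L^\infty$ are affine, with coefficients bounded independently of $k$. By Lemma~\ref{lemma:oscillation} and (\ref{eqn:beta on K}),
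\begin{equation}\label{eqn:weak}
a_k(h)\longrightarrow h\quad\text{weak-$*$ in }L^\infty.
\end{equation}
Moreover, the operator
\begin{equation}\label{eqn:preserves}
\db+a_k(h)=\db_0+\Pi_{t_k}b(h)
\end{equation}
preserves the line bundle $t_k$, because both terms on the right do.

\emph{The gauge transformation.} We look for $h\in H$ and a uniformly small $u\in\cW$ such that
\begin{equation}\label{eqn:gauge}
e^{-u}\,\db(e^u)=a_k(h).
\end{equation}
The left hand side equals $\frac{1-e^{-\ad u}}{\ad u}\db u$. For $\|u\|_\infty\leq\varepsilon_0$, with $\varepsilon_0$ small, this endomorphism of $\fg$ has an inverse $J(u)=\id+O(|u|)$. So (\ref{eqn:gauge}) reads $\db u=J(u)a_k(h)$. Define
$$\Phi_k(u,h)=(G\alpha,\,h-\pi\alpha),\qquad\text{where }\alpha=J(u)a_k(h).$$
At a fixed point of $\Phi_k$ we have $\pi\alpha=0$ and $u=G\alpha$, so (\ref{eqn:gauge}) holds.

There is a constant $M$, independent of $k$, such that $\|G\alpha\|_{W^{1,4}}\leq M$ whenever $\|u\|_\infty\leq\varepsilon_0$ and $\|h\|\leq\varepsilon_0$. For $0<\varepsilon\leq\varepsilon_0$, the set
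$$\cB=\{(u,h)\in\cW\times H\mid\|u\|_{W^{1,4}}\leq M,\ \|u\|_\infty\leq\varepsilon,\ \|h\|\leq\varepsilon\}$$
is convex and compact in $C^0\times H$. In the norm of $C^0\times H$, the maps $\Phi_k$ are Lipschitz on $\cB$, uniformly in $k$. The operator $G$ is compact from $L^4$ to $C^0$, and $\pi$ has finite rank. By (\ref{eqn:weak}), the maps $\Phi_k$ therefore converge pointwise, and hence uniformly on $\cB$, to
$$\Phi(u,h)=\bigl(G(J(u)h),\,h-\pi(J(u)h)\bigr)=\bigl(G(J(u)h-h),\,-\pi(J(u)h-h)\bigr).$$
Both components are $O(\varepsilon^2)$ on $\cB$. If we first take $\varepsilon$ small and then $k$ large, we get $\Phi_k(\cB)\subset\cB$. Schauder's theorem gives a fixed point $(u,h)\in\cB$.

\emph{Conclusion.} Put $E'=e^uE$ and $s'=e^ut_k$. Since $e^u$ is orthogonal, $E'$ is a three-plane field and $s'$ takes values in $Q(E')$. Let $v$ be a smooth local generator of $t_k$ and put $w=e^uv$. By (\ref{eqn:gauge}) and (\ref{eqn:preserves}),
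$$\db w=e^u\bigl(\db+a_k(h)\bigr)v=\lambda w$$
for a locally bounded scalar $(0,1)$-form $\lambda$. The ratios of the coordinates of $w$ in a flat frame are thus weakly holomorphic where they are defined, hence holomorphic. So $s'$ is holomorphic. It agrees with $s$ on $F$, where $u=0$. The approximation statements follow because $\varepsilon$ can be taken arbitrarily small and $k$ arbitrarily large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sections}}
If $C$ is compact, apply Proposition~\ref{prop:compact} with $K=F$.

Otherwise put $K_0=F$, and exhaust $C$ by compact connected domains $K_1,K_2,\dots$ with real analytic boundary, such that $K_j$ lies in the interior of $K_{j+1}$ for all $j\geq0$. We construct three-plane fields $E_j$ on $C$ with $Q(E_j)\subset\cN$, and holomorphic sections $s_j$ near $K_j$ with values in $Q(E_j)$. We start from $E_0=E$ and $s_0=s$.

Suppose that $E_j$ and $s_j$ are given. The double of $K_{j+2}$ is a compact Riemann surface that retracts onto $K_{j+2}$. Extend the flat bundle $V$ and the field $E_j$ to the double by pulling back along the retraction, and apply Proposition~\ref{prop:compact} with $K=K_j$. Let $s_{j+1}$ be the restriction of $s'$ to a small neighbourhood of $K_{j+1}$. The field $E'$ is the graph of a small homomorphism $\varphi\colon E_j\to E_j^\perp$. Let $E_{j+1}$ be the graph of $\chi\varphi$, where $\chi$ is a cut-off function equal to $1$ near $K_{j+1}$ and supported in the interior of $K_{j+2}$. If $\varphi$ is small enough, $E_{j+1}$ is a three-plane field with $Q(E_{j+1})\subset\cN$.

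We have $s_{j+1}=s_j$ on $F$, and the distance $\varepsilon_j$ between these sections on $K_j$ is as small as we like. We arrange that, for each $j$, the sum $\sum_{i\geq j}\varepsilon_i$ is finite and smaller than the distance from $s_j(K_j)$ to the complement of $\cN$. Then the $s_j$ converge locally uniformly to a holomorphic section with values in $\cN$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monodromy representations coming from families over curves}\label{section:families}
Let $X$ be an irreducible holomorphic symplectic manifold and $C$ a Riemann surface. A homomorphism $\rho\colon\pi_1(C)\to\Mon^2(X)$ defines a local system of lattices $\VV$, whose stalks are identified with $\Lambda$ up to $\Mon^2(X)$. Hence $D$, $\Gr^+$, $\cK$ and genericity make sense in each stalk. We call an isometry $\oH^2(Y,\ZZ)\to\VV_x$ \emph{admissible} if these identifications turn it into a parallel transport operator.

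\begin{thm}\label{thm:main}
If $C$ is compact, assume that $\Aut_0(X)$ is trivial. Let $\rho\colon\pi_1(C)\to\Mon^2(X)$ be any homomorphism. For $x$ in a finite set $F\subset C$, let $\eta_x\colon\oH^2(Y_x,\ZZ)\to\VV_x$ be an admissible isometry. Then there are a family $p\colon\cX\to C$ of deformations of $X$ and an isometry of local systems $R^2p_*\ZZ\cong\VV$, such that the marked fibre over each $x\in F$ is isomorphic to $(Y_x,\eta_x)$.
\end{thm}
\begin{proof}
\emph{A field of generic three-spaces.} For $x\in F$, choose a K\"ahler class of square $1$ on $Y_x$ that is orthogonal to no non-zero element of $\Pic(Y_x)$. Via $\eta_x$ it gives a K\"ahler pair $(\ell_x,\kappa_x)$, which spans a generic three-space $W_x$.

Since $\Gr^+$ is contractible, the spaces $W_x$ extend to a smooth section $W$ of the flat bundle with fibre $\Gr^+$. We take $W$ flat on small closed discs around the points of $F$. For $0\neq\lambda\in\Lambda$, the three-spaces orthogonal to $\lambda$ form a closed submanifold of $\Gr^+$ that is empty or of real codimension $3$. There are countably many such $\lambda$, and $C$ has real dimension $2$. By transversality and Baire's theorem, we can perturb $W$ outside the discs so that $W_x$ is generic for \emph{every} $x\in C$.

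\emph{The period map.} Let $V=\VV\otimes\cO_C$ and $E=W\otimes\CC$, and put
$$\cN=\{(x,\ell)\in Q(V)\mid\ell\in D,\ (\ell,\kappa(\ell,W_x))\in\cK\}.$$
By items (1) and (3) of Lemma~\ref{lemma:pairs}, this is an open neighbourhood of $Q(E)$. Near $F$, the flat extensions of the lines $\ell_x$ form a holomorphic section with values in $Q(E)$. Theorem~\ref{thm:sections} gives a holomorphic section $s\colon C\to\cN$ with $s(x)=\ell_x$ for $x\in F$. Put $\kappa(x)=\kappa(s(x),W_x)$. Then $(s,\kappa)$ is a continuous field of K\"ahler pairs, and $\kappa(x)=\kappa_x$ for $x\in F$.

\emph{The family.} For an open set $A\subset C$, let $\cF(A)$ be the groupoid of families $p$ over $A$, endowed with an isometry $R^2p_*\ZZ\cong\VV|_A$, such that at every $x\in A$ the isometry is admissible, the period is $s(x)$ and the class $\kappa(x)$ is K\"ahler. Objects and isomorphisms glue, so $\cF$ is a stack on $C$.

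Let $x\in C$, and let $(Y,\eta)$ be the marked manifold determined by $(s(x),\kappa(x))$. By (T1), the pullback of its Kuranishi family along $s$ is an object of $\cF$ near $x$. Any other object has marked fibre $(Y,\eta)$ at $x$, by item (2) of Lemma~\ref{lemma:pairs}. Near $x$ it is therefore a pullback of the same Kuranishi family, and its classifying map is its period map $s$. So objects exist locally, and any two are locally isomorphic. By (T4), their sheaves of automorphisms are locally constant with stalk $\Aut_0(X)$.

If $\Aut_0(X)$ is trivial, the local isomorphisms are unique, so the local objects glue to a family over $C$. In general $\cF$ is a locally constant gerbe, and its global objects correspond to the sections of a fibration with connected fibre $K(\Aut_0(X),1)$. A non-compact Riemann surface has the homotopy type of a graph, so a section exists in that case too. The marked fibres over $F$ are the prescribed ones, again by item (2) of Lemma~\ref{lemma:pairs}.
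\end{proof}

From now on $\Lambda$ is the lattice of OG10 type.

\begin{cor}\label{cor:OG10}
A homomorphism $\rho\colon\pi_1(C)\to\Or(\Lambda)$ is the monodromy representation of a family of manifolds of OG10 type over $C$ if and only if its image lies in $\Or^+(\Lambda)$. In this case one can prescribe, at finitely many points $x$, arbitrary fibres $Y_x$ of OG10 type and orientation preserving isometries $\oH^2(Y_x,\ZZ)\to\VV_x$.
\end{cor}
\begin{proof}
Parallel transport preserves the orientation, so the condition is necessary. By (\ref{eqn:Onorati}) we have $\Or^+(\Lambda)=\Mon^2(X)$, and every orientation preserving isometry is admissible. Since $\Aut_0(X)$ is trivial, Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rmk}
For $C=\PP^1$, the corollary says that every orientation preserving isometry between two manifolds of OG10 type is the parallel transport in one family over $\PP^1$. For an elliptic curve, it says that any two commuting elements of $\Or^+(\Lambda)$ are the monodromy operators along a given basis of $\pi_1(C)$.
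\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The full monodromy group in a single family}\label{section:generators}

\begin{prop}\label{prop:two}
The group $\Or^+(\Lambda)$ is generated by two elements.
\end{prop}

We first recall what we need about transvections from \cite[Section~3]{GHS09}. For an isotropic $z\in\Lambda$ and $x\in z^\perp$, put
$$t(z,x)(y)=y-(x,y)z+(z,y)x-\tfrac12x^2(z,y)z.$$
The map $x\mapsto t(z,x)$ is a homomorphism, and $g\,t(z,x)g^{-1}=t(gz,gx)$ for every isometry $g$. If $x$ is a root, then $R_xR_{x+z}=t(z,x)^{-1}$. Finally, let $e,f$ be the standard basis of a hyperbolic plane in $\Lambda$. Since $\Lambda$ contains $U^3$, \cite[Proposition~3.4]{GHS09} gives
\begin{equation}\label{eqn:GHS}
\SOt^+(\Lambda)=\bigl\langle t(e,x),\,t(f,x)\mid x\in\langle e,f\rangle^\perp\bigr\rangle.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Write $\Lambda=U_1\oplus U_2\oplus U_3\oplus N\oplus N'\oplus A$, where $N$ and $N'$ are copies of $E_8(-1)$ and $A=A_2(-1)$. Let $e_i,f_i$ be the standard basis of $U_i$, and put $v_i=e_i-f_i$. By a \emph{chain} we mean a sequence of roots in which consecutive terms have product $1$ and all other pairs are orthogonal. Let $\alpha_1,\dots,\alpha_8$ be simple roots of $N$, and let $\alpha_0$ be minus the highest root. We number them so that $\alpha_0,\dots,\alpha_7$ is a chain. Let $\beta_0,\beta_1$ be simple roots of $A$.

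Put $c=R_{\alpha_1}\cdots R_{\alpha_8}\in\Or(N)$. Define an isometry $a$ as follows: it sends $e_i,f_i$ to $e_{i+1},f_{i+1}$, with indices modulo $3$; it acts on $N\oplus N'$ by $(x,y)\mapsto(cy,x)$; and it acts on $A$ as the rotation $-R_{\beta_0}R_{\beta_1}$ of order $6$. Then $a\in\Or^+(\Lambda)$, and $a$ acts as $-\id$ on $\Lambda^*/\Lambda\cong\ZZ/3\ZZ$. Define also
$$b=R_{v_1}\cdot\bigl(R_{f_2+\alpha_0}R_{\alpha_1}\cdots R_{\alpha_7}\bigr)\cdot\bigl(R_{f_3+\beta_0}R_{\beta_1}\bigr)\in\Or^+(\Lambda).$$
Let $\Gamma=\langle a,b\rangle$, and let $\Delta$ be the set of roots $v$ with $R_v\in\Gamma$. This set is stable under $\Gamma$.

The three factors of $b$ act on the mutually orthogonal summands $U_1$, $U_2\oplus N$ and $U_3\oplus A$. They are Coxeter elements of types $A_1$, $A_8$ and $A_2$, so they have orders $2$, $9$ and $3$. Thus $b^9=R_{v_1}$, and applying $a$ gives $v_1,v_2,v_3\in\Delta$.

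We have $b(v_2)=v_2+f_2+\alpha_0$, and $R_{v_2}$ sends this root to $f_2+\alpha_0$. Moreover, $b$ sends each term of the chain $f_2+\alpha_0,\alpha_1,\dots,\alpha_7$, except the last, to the next one. So the whole chain lies in $\Delta$. Starting from $v_3$, we find in the same way that $f_3+\beta_0$ and $\beta_1$ lie in $\Delta$.

The set $\Delta\cap N$ is stable under $R_{\alpha_1},\dots,R_{\alpha_7}$ and under $a^2|_N=c$. It is therefore stable under the Weyl group of $N$, and contains every root of $N$. The set $\Delta\cap A$ is stable under $a$, so it contains every root of $A$.

It follows that $t(f_2,\alpha_0)$ and $t(f_3,\beta_0)$ lie in $\Gamma$. Conjugating by the two Weyl groups and using additivity, we get $t(f_2,N)\subset\Gamma$ and $t(f_3,A)\subset\Gamma$. Conjugation by the powers of $a$ now shows that the subgroup
$$T=\{x\in U_1^\perp\mid t(f_1,x)\in\Gamma\}$$
contains $N\oplus N'\oplus A$, and that $t(f_j,N)\subset\Gamma$ for every $j$. The group $T$ is stable under the elements of $\Gamma$ that fix $U_1$ pointwise. For $j=2,3$ we have $t(f_j,\alpha_1)(\alpha_2)=\alpha_2-f_j$ and $R_{v_j}(f_j)=e_j$. Hence $T=U_1^\perp$.

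Conjugating by $R_{v_1}$ gives $t(e_1,U_1^\perp)\subset\Gamma$, so $\SOt^+(\Lambda)\subset\Gamma$ by (\ref{eqn:GHS}). The determinant and the action on $\Lambda^*/\Lambda$ embed $\Or^+(\Lambda)/\SOt^+(\Lambda)$ in $\{\pm1\}^2$. The images of $R_{v_1}$ and $a$ generate the latter group, so $\Gamma=\Or^+(\Lambda)$.
\end{proof}

\begin{cor}\label{cor:full}
A Riemann surface $C$ carries a family of manifolds of OG10 type with monodromy group $\Or^+(\Lambda)$ if and only if $\pi_1(C)$ is not abelian. In this case the family can be chosen to contain any finite set of manifolds of OG10 type among its fibres.
\end{cor}
\begin{proof}
The condition is necessary because $\Or^+(\Lambda)$ is not abelian. If $\pi_1(C)$ is not abelian, then it is free of rank at least $2$, or $C$ is compact of genus at least $2$. In both cases it surjects onto the free group of rank $2$, and hence onto $\Or^+(\Lambda)$ by Proposition~\ref{prop:two}. Now apply Corollary~\ref{cor:OG10}.
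\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bases of higher dimension}\label{section:higher}

\begin{thm}\label{thm:higher}
Let $B$ be a simple abelian surface or $(\CC^*)^3$. There is a homomorphism $\rho\colon\pi_1(B)\to\Or^+(\Lambda)$ that is not the monodromy representation of a family of manifolds of OG10 type over $B$.
\end{thm}

In both cases we use the following construction. Given a family with local system $\VV$, let $L\subset\VV\otimes\cO_B$ be the line bundle of symplectic forms. K\"ahler cones are convex, so (T1) and a partition of unity give a continuous field of K\"ahler classes. Together with the real and imaginary parts of $L$, it spans a positive subbundle $W\subset\VV_\RR$ of rank $3$. As a real bundle, $W\cong L\oplus\RR$.

\begin{proof}[Proof for a simple abelian surface]
Let $M\in\operatorname{SL}_2(\ZZ)$ have trace $3$. Let $g$ act on $U^2=\ZZ^2\oplus(\ZZ^2)^*$ by $M$ and its inverse transpose, and let it act trivially on the orthogonal complement of $U^2$ in $\Lambda$. Then $g\in\Or^+(\Lambda)$ is diagonalisable with positive real eigenvalues, and its fixed lattice has signature $(1,19)$. Choose a surjection $\chi\colon\pi_1(B)\to\ZZ$ and put $\rho=g^\chi$. Suppose that a family with this monodromy exists.

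The local system $\VV$ is pulled back from a circle. Any two maximal positive subbundles of $\VV_\RR$ are isomorphic, so $W$ is also pulled back from a circle. Therefore $c_1(L)^2=p_1(W)=0$.

For $\mu\in\CC^*$, let $P_\mu\in\Pic^0(B)$ be the flat line bundle with character $\mu^\chi$. The holomorphic homomorphism $\mu\mapsto P_\mu$ is injective on the unit circle, because $\Pic^0(B)$ is the group of unitary characters. An element of the kernel with $|\mu|\neq1$ would give a non-constant homomorphism from the elliptic curve $\CC^*/\mu^\ZZ$ to the simple surface $\Pic^0(B)$. So the bundles $P_\mu$ are pairwise non-isomorphic.

Now $\VV\otimes\cO_B=\bigoplus_\mu P_\mu\otimes\Lambda_\mu$, where the $\Lambda_\mu\subset\Lambda_\CC$ are the eigenspaces of $g$. For some $\mu$, the bundle $P_\mu\otimes L^{-1}$ has a non-zero section. On a simple abelian surface every non-zero effective divisor is ample, so $c_1(L)^2=0$ forces $L\cong P_\mu$. There are no non-zero maps from $P_\mu$ to the other $P_{\mu'}$, hence $L\subset P_\mu\otimes\Lambda_\mu$.

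Thus the symplectic form $\sigma$ of a fibre satisfies $g\sigma=\mu\sigma$. Since $(\sigma,\bar\sigma)>0$, we get $|\mu|=1$, and so $\mu=1$. But then $\Re\sigma$ and $\Im\sigma$ span a positive plane in a space of signature $(1,19)$, which is impossible.
\end{proof}

The second obstruction is topological. It comes from a flat in $\Gr^+$ that crosses the wall of a root; Tshishiku used intersections of this kind to study characteristic classes of manifold bundles (\cite{Tsh21}). We need the fact that, on a manifold of OG10 type, a root of type $(1,1)$ is a wall divisor, so that it is orthogonal to no K\"ahler class (\cite{MO22}).

\begin{proof}[Proof for $(\CC^*)^3$]
We keep the notation of Section~\ref{section:generators}. Let $\delta\in N$ be the simple root at the branch node, and let $n_1,n_2,n_3$ be its neighbours. Put $p_i=e_i+2f_i$. The three planes $\langle p_i,n_i\rangle$ are mutually orthogonal, and each carries the form $4x^2-2y^2$. By Pell's equation, each has an integral hyperbolic rotation of infinite order. A power of it, extended by the identity on the orthogonal complement, is an element $\exp(\xi_i)\in\Or^+(\Lambda)$. For $x\in\RR^3$ put $g(x)=\exp(\sum x_i\xi_i)$, and let $\rho=g|_{\ZZ^3}$.

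Suppose that a family with this monodromy exists. Restricting $W$ to the compact torus gives a continuous map $x\mapsto W_x$ from $\RR^3$ to $\Gr^+$, with $W_{x+m}=g(m)W_x$ for $m\in\ZZ^3$. Let $W^+=\langle p_1,p_2,p_3\rangle_\RR$ and $W^-=(W^+)^\perp$, with the Euclidean norms given by the form and by its negative, respectively. The three-space $g(-x)W_x$ is the graph of a linear map $T_x\colon W^+\to W^-$ of norm less than $1$. It is periodic in $x$, so $\|T_x\|\leq\theta$ for some $\theta<1$.

Write $g(-x)\delta=y^+(x)+y^-(x)$ with $y^\pm(x)\in W^\pm$. Then $|y^-|^2=|y^+|^2+2$, and $\delta$ is orthogonal to $W_x$ if and only if
\begin{equation}\label{eqn:wall}
y^+(x)=T_x^*\,y^-(x).
\end{equation}
The projection of $\delta$ to the plane $\langle p_i,n_i\rangle$ is $-n_i/2$. Hence $y^+(x)=\sum c_i\sinh(\tau_ix_i)p_i$ for non-zero constants $c_i$ and $\tau_i$, and $y^+\colon\RR^3\to W^+$ is a homeomorphism. We may therefore regard the right hand side of (\ref{eqn:wall}) as a continuous function of $y^+$. Its norm is at most $\theta\sqrt{|y^+|^2+2}$, so it maps a large closed ball of $W^+$ to itself. By Brouwer's theorem, (\ref{eqn:wall}) has a solution. On the corresponding fibre, $\delta$ is a root of type $(1,1)$ orthogonal to a K\"ahler class, a contradiction.
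\end{proof}

\end{document}
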